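# A gap theorem for Newton polygons of abelian covers of curves

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Let $G$ be an abelian group of exponent $e$ and of order prime to $p$ that acts faithfully on a curve of genus $g$ in characteristic $p$. We prove that either multiplication by $p$ preserves the reduced inertia type of the action, or the $a$-number of the curve is at least $c|G|/(\log e)^2$. The constant $c$ is absolute and effective. In the second case the Newton polygon and the Ekedahl–Oort type are unlikely as soon as $|G|\ge C\sqrt g(\log g)^2$, and this range is optimal up to the logarithms. We give three applications to covers of $\mathbb P^1$ branched at three points. First we disprove a conjecture of Schmidt and show that in large genus it holds if and only if the genus is composite. Second we determine all limiting Newton polygons. Third we show that in characteristic $3$ the supersingular covers miss almost all genera $g\equiv5 \pmod 6$.

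**MSC (2020).** 11G20, 14H37, 14H40, 11G15, 11M20.

**KEY WORDS.** Newton polygons, Ekedahl–Oort types, abelian covers, Fermat quotients, supersingular curves, and Dirichlet $L$-functions.

## 1. Introduction

Let $p$ be a prime and let $k$ be an algebraically closed field of characteristic $p$. Let $X$ be a smooth, projective, connected curve of genus $g$ over $k$. Let $\xi_X:[0,2g]\to\mathbb R$ be the Newton polygon of its Jacobian. Let $a(X)$ be its *$a$-number*, i.e., the dimension of the kernel of Frobenius on $H^1(X,\mathcal O_X)$.

Manin conjectured in [15] that every symmetric Newton polygon comes from an abelian variety; see [23] for a proof. The same question for Jacobians is open (see [19]). A Newton polygon or an Ekedahl–Oort type is called *unlikely* if its stratum in $\mathcal A_g$ has codimension greater than $3g-3$.

Many of the known unlikely examples are abelian covers, and especially abelian covers of $\mathbb P^1$ branched at three points (see [2], [4], [14], [21], and [22]). We call the latter *three-point covers*. Let $m(g)$ be the least common multiple of the exponents of the Galois groups of the complex three-point covers of genus $g$. Computations in genus at most $50$ led Schmidt to the following statement (see [22, Conj. 1.1]).

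**1.1. Conjecture.** *Let $g\ge18$ and let $p\not\equiv1 \pmod{m(g)}$. Then there is a three-point cover of genus $g$ over $\overline{\mathbb F}_p$ with unlikely Newton polygon, and there is one with unlikely Ekedahl–Oort type.*

We approach this through a dichotomy that holds for all tame abelian covers, with any base curve and any number of branch points.

**1.2. The language.** Let $G$ be a finite abelian group of order prime to $p$ that acts faithfully on $X$. Let $e$ be its exponent and let $\Gamma:=\operatorname{Hom}(G,\mathbb Q/\mathbb Z)$. We identify the roots of unity of $k$ with the prime to $p$ part of $\mathbb Q/\mathbb Z$.

Let $y_1,\dots,y_r$ be the branch points of $X\to Y:=X/G$. The inertia group over $y_i$ is cyclic of some order $n_i$. Let $a_i$ be its generator that acts on the cotangent lines above $y_i$ by $1/n_i$. The multiset $(a_1,\dots,a_r)$ is the *inertia type*.

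**1.2.1. Definition.** The *reduced type* is what remains of the inertia type after deleting all elements of order $2$ and as many pairs $\{a,-a\}$ as possible. We say $(X,G)$ is *$p$-stable* if multiplication by $p$ preserves the reduced type.

**1.2.2. Notations.** For $t\in\mathbb R/\mathbb Z$ let $\{t\}\in[0,1)$ be its fractional part. Let $\psi(t):=\{t\}-\frac12$ if $t\ne0$, and let $\psi(0):=0$. For a function $w:G\to\mathbb Z$ let

$$F_w(\chi):=\sum_{a\in G}w(a)\,\psi(\chi(a))\qquad(\chi\in\Gamma).$$

We say $w$ is *even* if $w(a)=w(-a)$ for all $a$; in this case $F_w=0$. Let $[a]$ be the indicator function of $a\in G$. Then $(X,G)$ is $p$-stable if and only if

$$w_X:=\sum_{i=1}^r([a_i]-[pa_i])$$

is even.

**1.3. The basic results.** A constant is called absolute if it depends on none of $p$, $X$, $G$, and $r$.

**1.3.1. Theorem.** *There exists an effective absolute constant $c>0$ such that, if $(X,G)$ is not $p$-stable, then*

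$$a(X)\ge \frac{c\,|G|}{(\log e)^2}\qquad\text{and}\qquad \xi_X(g)\ge \frac{c\,|G|}{(\log e)^2}.$$

**1.3.2. Corollary.** *There exists an effective absolute constant $C$ with the following property. If $g\ge2$, if $|G|\ge C\sqrt g(\log g)^2$, and if $(X,G)$ is not $p$-stable, then the Newton polygon and the Ekedahl–Oort type of $X$ are both unlikely.*

The exponent $\frac12$ cannot be lowered (see Example 4.3). The logarithms can be removed when $r$ is bounded (see Proposition 4.2). Theorem 1.3.1 rests on the following inequality, in which $G$ is an arbitrary finite abelian group of exponent $e$.

**1.3.3. Theorem.** *There exists an effective absolute constant $c_0>0$ such that for each $w:G\to\mathbb Z$ which is not even we have*

$$\sum_{\chi\in\Gamma}|F_w(\chi)|\ge \frac{c_0\,|G|}{(\log e)^2}.$$

Bounds in terms of the dimensions of the eigenspaces of $H^1(X,\mathcal O_X)$ are well known. They are due to Bouw [5] for the $p$-rank and to Elkin [7] for the $a$-number; for Newton polygons they are cases of Mazur's inequality (see [10] and [20]). Lemma 2.2 is a version of them. What we add is a lower bound for the variation of these dimensions that is uniform in the inertia type.

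The qualitative form of Theorem 1.3.3, namely $F_w\ne0$, is classical. It comes from the linear independence of cotangent values, and thus from $L(1,\theta)\ne0$ (see [6] for prime moduli). The same non-vanishing underlies the study of Fermat Jacobians by Koblitz–Rohrlich [11] and Aoki [1].

**1.4. Geometric applications.** Three-point covers over $k$ are always assumed to have degree prime to $p$.

**1.4.1. Theorem.** *There exists an effective absolute constant $g_0$ for which the following hold.*

**(a)** *Let $g\ge11$. All three-point covers of genus $g$ over $k$ are ordinary if and only if either $p\equiv1\pmod{m(g)}$, or $g$ is prime, $p\equiv-1\pmod g$, and $p\equiv1\pmod{m(g)/g}$.*

**(b)** *Each non-ordinary three-point cover of genus $g\ge g_0$ has unlikely Newton polygon and unlikely Ekedahl–Oort type.*

**(c)** *Conjecture 1.1 is false for every prime $g\ge19$ and is true for every composite $g\ge g_0$.*

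We do not compute $g_0$, so the composite genera below $g_0$ are not decided here.

Let $\mu(X)$ be the probability measure on $[0,1]$ that gives mass $1/2g$ to each of the $2g$ slopes of $X$. For $N\ge2$ prime to $p$ and for $t\in\frac1N\mathbb Z/\mathbb Z$, let $s(t)$ be the mean of $\{p^jt\}$ over a period in $j$. Let $\mu_N$ be the distribution of $s(t)$ as $t$ runs through the $N-1$ non-zero elements.

**1.4.2. Theorem.** *Fix $p$. The weak limits of the measures $\mu(X)$ along sequences of three-point covers whose genera tend to infinity are precisely the Dirac measure at $\frac12$ and the measures $\mu_N$.*

In characteristic $2$ there exist supersingular curves of every genus (see [24]). In odd characteristic this is open, and three-point covers are a main source of examples (see [4] and [21]). For $p=3$ they miss a set of genera of positive density.

**1.4.3. Theorem.** *Let $p=3$ and let $\varepsilon>0$. The number of integers $g\le x$ with $g\equiv5\pmod6$ that are genera of supersingular three-point covers is $O_\varepsilon\big(x/(\log x)^{1/3-\varepsilon}\big)$.*

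Section 2 collects the geometric facts we need. Section 3 proves Theorem 1.3.3. Section 4 deduces Theorem 1.3.1 and Corollary 1.3.2 and adds complements. Section 5 proves the three applications.

## 2. Preliminaries

In Subsections 2.1 and 2.2 we bound $a(X)$ and $\xi_X(g)$ in terms of $F_{w_X}$. Subsection 2.3 converts such bounds into codimensions. Subsection 2.4 specializes to three-point covers.

**2.1. Eigenspaces.** For $\chi\in\Gamma$ let $d(\chi)$ be the dimension of the $\chi$-eigenspace of $H^1(X,\mathcal O_X)$. If $\chi\ne0$, the Chevalley–Weil formula gives

$$d(\chi)=g(Y)-1+\sum_i\{\chi(a_i)\}.$$

As $\chi(a_i)=0$ if and only if $p\chi(a_i)=0$, for all $\chi\in\Gamma$ we get

$$d(\chi)-d(p\chi)=F_{w_X}(\chi).$$

These differences have sum $0$. Thus

$$D(X):=\sum_\chi\max\{0,\,d(\chi)-d(p\chi)\}=\tfrac12\sum_\chi|F_{w_X}(\chi)|.\tag{1}$$

The crystalline cohomology $H^1_{\rm crys}(X/W(k))$ is a direct sum of eigenspaces $M_\chi$. Its Frobenius $\phi$ maps $M_\chi$ to $M_{p\chi}$, and the image contains $pM_{p\chi}$. The kernel of $\phi$ mod $p$ is the Hodge filtration. Therefore $d(\chi)$ elementary divisors of $\phi:M_\chi\to M_{p\chi}$ are equal to $1$ and the others are equal to $p$.

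**2.2. Lemma.** *We have $a(X)\ge D(X)$ and $\xi_X(g)\ge\frac12D(X)$.*

*Proof:* Frobenius maps the $\chi$-eigenspace of $H^1(X,\mathcal O_X)$ to the $p\chi$-eigenspace. This gives the first inequality.

Let $O\subseteq\Gamma$ be an orbit of multiplication by $p$, of length $L$. The modules $M_\chi$ with $\chi\in O$ have a common rank $h$. Let $L\lambda_1\le\dots\le L\lambda_h$ be the slopes of $\phi^L$ on one of them. Then $O$ contributes each $\lambda_i$ to $\xi_X$ with multiplicity $L$.

Let $u_i:=\#\{\chi\in O\mid d(\chi)<i\}$. The $j$-th exterior power of $\phi:M_\chi\to M_{p\chi}$ is divisible by $p^{\max\{0,j-d(\chi)\}}$. By composing around $O$ we get

$$L(\lambda_1+\dots+\lambda_j)\ge u_1+\dots+u_j,$$

with equality for $j=h$. Thus $(u_i/L)_i$ majorizes $(\lambda_i)_i$. As $\min\{\lambda,1-\lambda\}$ is a concave function of $\lambda$, we get

$$L\sum_i\min\{\lambda_i,1-\lambda_i\}\ge\sum_i\min\{u_i,L-u_i\}\ge\sum_i\#\{\chi\in O\mid d(\chi)\ge i>d(p\chi)\}.$$

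The last sum is the contribution of $O$ to $D(X)$. Hence the sum of $\min\{\lambda,1-\lambda\}$ over all $2g$ slopes is at least $D(X)$. By the symmetry of $\xi_X$, that sum is $2\xi_X(g)$. $\square$

**2.3. Lemma.** **(a)** *The Newton stratum of $X$ has codimension at least $\xi_X(g)^2$ in $\mathcal A_g$. Its Ekedahl–Oort stratum has codimension at least $a(X)^2/2$.*

**(b)** *If $X$ has $p$-rank at least $g-s$, then both codimensions are at most $s(s+1)/2$.*

*Proof:* By the dimension formula of [17], the Newton stratum has codimension $\sum_{x=1}^g\lceil\xi_X(x)\rceil$. On $[0,g]$ the slopes of $\xi_X$ lie in $[0,\frac12]$. Thus this sum is at least $\int_0^g\xi_X\ge\xi_X(g)^2$. Under the hypothesis of (b), it is at most $\sum_{j=1}^s\lceil j/2\rceil$.

By [18], the Ekedahl–Oort stratum with elementary sequence $\nu_1\le\dots\le\nu_g$ has codimension $\sum_i(i-\nu_i)$. Here $\nu_g=g-a(X)$ and $\min\{i,f\}\le\nu_i\le i$, where $f$ is the $p$-rank. Both remaining bounds follow. $\square$

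**2.4. Three-point covers.** The three-point covers with group $G$ correspond to the triples $(a_1,a_2,a_3)$ of non-zero elements that generate $G$ and have sum $0$. This holds over $\mathbb C$, and it holds over $k$ if $p\nmid|G|$. Any two of the $a_i$ generate $G$. Thus each prime factor of $|G|$ divides at least two of the $n_i$.

With $d_i:=|G|/n_i$, the Riemann–Hurwitz formula reads

$$2g-2=|G|-d_1-d_2-d_3.\tag{2}$$

In particular $|G|\ge2g+1$. For $g\ge2$ we also have the Hurwitz bound $|G|\le84(g-1)$.

The module $M_\chi$ has rank $1$ if all $\chi(a_i)$ are non-zero, and is $0$ otherwise. Let $\bar\psi(t)$ be the mean of $\psi(p^jt)$ over a period in $j$. By Subsection 2.1, the slope attached to a non-zero $M_\chi$ is given by the Shimura–Taniyama formula

$$\lambda(\chi)=\tfrac12-\sum_{i=1}^3\bar\psi(\chi(a_i)).\tag{3}$$

If $M_\chi=0$, then the sum in (3) vanishes.

## 3. The basic inequality

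In this Section we prove Theorem 1.3.3. Subsection 3.1 recalls three facts on Dirichlet characters. Subsection 3.2 expresses a non-zero value of $w$ through Fourier coefficients of $F_w$ and the numbers $1/L(1,\theta)$. Subsections 3.3 and 3.4 estimate this expression. All implied constants are absolute and effective. We write $\mathbf e(t):=\exp(2\pi it)$, and $\varphi$ is Euler's function.

**3.1. Dirichlet characters.** Let $n\ge3$. The characters below need not be primitive.

**(a)** There exists an effective absolute $c_1\in(0,1)$ such that, with $\eta:=c_1/\log n$, the following holds. For all non-principal characters $\theta$ mod $n$ with at most one exception, $1/L(s,\theta)$ is holomorphic and $O(\log n)$ on the disc $|s-1|\le3\eta$. The exception, if there is one, is real (see [16, Sects. 11.1 and 11.2]).

**(b)** If $\theta$ has conductor $f$, then for all $t\in\mathbb Z$ we have

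$$\Big|\sum_{u\bmod n}\theta(u)\mathbf e(ut/n)\Big|\le\frac{\varphi(n)\sqrt f}{\varphi(f)}.$$

This follows from the evaluation of imprimitive Gauss sums in [16, Thm. 9.12].

**(c)** If $\theta$ is real and odd of conductor $f$, then $L(1,\theta)\ge\varphi(n)/(n\sqrt f)$. Indeed, the class number formula gives the lower bound $\pi/(3\sqrt f)$ for the primitive character. The missing Euler factors have product at least $\varphi(n)/n$.

**3.2. An inversion formula.** Replacing $w(a)$ by $w(a)-w(-a)$ doubles $F_w$. Thus we can assume that $w$ is odd and non-zero. Let

$$\delta:=\frac1{|G|}\sum_\chi|F_w(\chi)|.$$

Choose $a_0$ in the support of $w$ of maximal order $n$. We have $3\le n\le e$, so it suffices to show that $1\ll\delta(\log n)^2$.

Let $U:=(\mathbb Z/n\mathbb Z)^\times$. For $u\in U$ let

$$B(u):=w(ua_0),\qquad A(u):=\frac1{|G|}\sum_\chi F_w(\chi)\,\mathbf e(-u\chi(a_0)).$$

Both functions are odd, and $|A(u)|\le\delta$.

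If $a\in G$ has order $n_a$, then we have the finite Fourier expansion

$$\psi(\chi(a))=\frac i{2n_a}\sum_{j=1}^{n_a-1}\cot\Big(\frac{\pi j}{n_a}\Big)\,\mathbf e(\chi(ja)).$$

By orthogonality, a pair $(a,j)$ contributes to $A(u)$ only if $w(a)\neq 0$ and $ja=ua_0$. Then $\langle a_0\rangle\subseteq\langle a\rangle$, so the maximality of $n$ forces $a=va_0$ with $v\in U$. Therefore

$$A(u)=\frac i{2n}\sum_{v\in U}B(v)\cot\Big(\frac{\pi uv^{-1}}n\Big).\tag{4}$$

For a function $H$ on $U$ let $\widehat H(\theta):=\sum_uH(u)\theta(u)$. If $\theta$ is odd, the partial fraction expansion of the cotangent gives

$$\sum_{u\in U}\theta(u)\cot(\pi u/n)=\frac{2n}\pi L(1,\theta).$$

Thus (4) becomes $\widehat A(\theta)=\frac i\pi L(1,\theta)\widehat B(\theta)$. As $B(1)$ is a non-zero integer, Fourier inversion on $U$ yields

$$1\le|B(1)|=\frac\pi{\varphi(n)}\Big|\sum_{\theta\text{ odd}}\frac{\widehat A(\theta)}{L(1,\theta)}\Big|.\tag{5}$$

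**3.3. The exceptional character.** Suppose that the exception of 3.1 (a) exists and is odd. Call it $\theta_1$ and let $f$ be its conductor. By the definition of $A$ we have

$$\widehat A(\theta_1)=\frac1{|G|}\sum_\chi F_w(\chi)\sum_{u\in U}\theta_1(u)\,\mathbf e(-u\chi(a_0)).$$

Thus $|\widehat A(\theta_1)|\le\delta\varphi(n)\sqrt f/\varphi(f)$, cf. 3.1 (b). From 3.1 (c) we get

$$\frac{|\widehat A(\theta_1)|}{\varphi(n)L(1,\theta_1)}\le\delta\,\frac f{\varphi(f)}\,\frac n{\varphi(n)}\le\delta\Big(\frac n{\varphi(n)}\Big)^2\ll\delta(\log n)^2.\tag{6}$$

**3.4. The other characters.** Let $A_0:=A-\widehat A(\theta_1)\theta_1/\varphi(n)$ if $\theta_1$ exists, and let $A_0:=A$ otherwise. We have $|A_0|\le2\delta$. Let

$$Z(s):=\frac1{\varphi(n)}\sum_{\theta\text{ odd},\ \theta\ne\theta_1}\frac{\widehat A(\theta)}{L(s,\theta)}.$$

We have two descriptions of $Z$. By 3.1 (a), it is holomorphic on the disc $|s-1|\le3\eta$, and there it satisfies

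$$|Z(s)|\ll\delta\,n\log n.\tag{7}$$

For $\operatorname{Re}s>1$, we expand $1/L(s,\theta)$ by means of the Möbius function $\boldsymbol\mu$ and sum over $\theta$. This gives

$$Z(s)=\sum_{(d,n)=1}\boldsymbol\mu(d)\,A_0(d^{-1})\,d^{-s}.\tag{8}$$

The Taylor series of $Z$ at $1+\eta$ gives

$$Z(1)=\sum_{j\ge0}z_j,\qquad z_j:=\frac{(-\eta)^j}{j!}Z^{(j)}(1+\eta).$$

From (8) we get

$$|z_j|\le2\delta\sum_{d\ge1}d^{-1-\eta}\frac{(\eta\log d)^j}{j!}.$$

As a function of the real variable $d\ge1$, the summand is unimodal, is at most $1$, and has integral $1/\eta$. Therefore

$$|z_j|\le2\delta(1+1/\eta)\ll\delta\log n.\tag{9}$$

From (7) and Cauchy's inequality on the circle of center $1+\eta$ and radius $2\eta$, we get

$$|z_j|\ll2^{-j}\delta\,n\log n.\tag{10}$$

We use (9) for $j\le\log_2n$ and (10) for the remaining $j$. The result is $|Z(1)|\ll\delta(\log n)^2$. Together with (5) and (6), this gives $1\ll\delta(\log n)^2$ and ends the proof of Theorem 1.3.3. $\square$

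## 4. Proofs of the basic results and complements

In Subsection 4.1 we prove Theorem 1.3.1 and Corollary 1.3.2. Subsection 4.2 treats a bounded number of branch points. Subsections 4.3 and 4.4 contain examples.

**4.1. Proofs of 1.3.1 and 1.3.2.** If $(X,G)$ is not $p$-stable, then $w_X$ is not even. By (1) and Theorem 1.3.3 we have $D(X)\ge\frac12c_0|G|/(\log e)^2$. Thus Theorem 1.3.1 holds with $c=c_0/4$, cf. Lemma 2.2.

We have $e\le|G|$, and the function $x/(\log x)^2$ increases for $x\ge8$. Thus for $C$ large and $|G|\ge C\sqrt g(\log g)^2$ we have

$$\frac{|G|}{(\log e)^2}\gg\frac{C\sqrt g}{(\log C)^2}.$$

We choose $C$ so large that both lower bounds of Theorem 1.3.1 are at least $3\sqrt g$. By Lemma 2.3 (a), both codimensions then exceed $3g-3$. $\square$

**4.2. Proposition.** *For each $r$ there exists $c(r)>0$, independent of $p$, with the following property. If $(X,G)$ is not $p$-stable and has at most $r$ branch points, then $a(X)\ge c(r)|G|$ and $\xi_X(g)\ge c(r)|G|$.*

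*Proof:* We use a compactness argument for subgroups of a torus, of the kind found in [12]. Let $T:=(\mathbb R/\mathbb Z)^{2r}$ and let $\Psi(x):=\sum_i\psi(x_i)$. Then $F_{w_X}$ is the pullback of $\Psi$ via a homomorphism $\Gamma\to T$. It is integer valued, and it is non-zero by Theorem 1.3.3.

By (1) and Lemma 2.2, it suffices to exclude the following: a sequence of finite subgroups $H_\nu\subset T$ on which $\Psi$ is not identically zero, while the proportion of points of $H_\nu$ with $\Psi\ne0$ tends to $0$.

Let $\Lambda_\nu\subseteq\mathbb Z^{2r}$ be the annihilator of $H_\nu$. After passing to a subsequence, the indicator functions of the $\Lambda_\nu$ converge pointwise to that of a subgroup $\Lambda$. Let $K\subseteq T$ be the annihilator of $\Lambda$. As $\Lambda$ is finitely generated, we have $H_\nu\subseteq K$ for large $\nu$. The Haar probability measures of the $H_\nu$ converge weakly to that of $K$, because their Fourier coefficients converge.

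Choose $x\in K$ with $\Psi(x)\ne0$. Choose $v\in\operatorname{Lie}K$ such that $v_i\ne0$ whenever the $i$-th coordinate is not identically zero on $\operatorname{Lie}K$. For small $t>0$ we have

$$\Psi(x+tv)+\Psi(x-tv)=2\Psi(x),$$

and $\Psi|_K$ is continuous at both points $x\pm tv$. Thus $\Psi$ is non-zero on a non-empty open subset of $K$. This subset has positive measure, which contradicts the weak convergence. $\square$

**4.3. Example.** Let $n\ge5$ be odd and prime to $p$, with $p\not\equiv1\pmod n$. Let $X_0$ be the three-point cover with group $G=\mathbb Z/n\mathbb Z$ and type $(1,1,-2)$. Its genus is $s=(n-1)/2$. We attach $n$ copies of an ordinary curve of genus $n$ along a free $G$-orbit of $X_0$.

The action on the resulting stable curve is tame and is free on the nodes, so the curve can be smoothed equivariantly (see [3]). By semicontinuity of the $p$-rank we get a smooth $G$-curve of genus $g=n^2+s$, of type $(1,1,-2)$, and of $p$-rank at least $g-s$.

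This curve is not $p$-stable, and $|G|>\sqrt g-1$. By Lemma 2.3 (b), neither of its two strata is unlikely. Thus Corollary 1.3.2 is optimal up to the factor $C(\log g)^2$.

**4.4. Example.** Suppose $X$ has an automorphism of odd prime order $\ell\ne p$ whose number of fixed points is odd and smaller than the order of $p$ mod $\ell$. The reduced type is non-empty and is too small to contain an orbit of multiplication by $p$. Therefore $a(X)\ge c\,\ell/(\log\ell)^2$.

## 5. Three geometric applications

In Subsection 5.1 we characterize the ordinary and the supersingular three-point covers. Subsection 5.2 counts certain cyclic types. Subsections 5.3 to 5.5 prove Theorems 1.4.1 to 1.4.3. We use the notations of Subsection 2.4.

The next Lemma needs only the classical, qualitative form of Theorem 1.3.3. For cyclic covers, compare [1], [2], and [11].

**5.1. Lemma.** *Let $X$ be a three-point cover.*

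**(a)** *It is ordinary if and only if it is $p$-stable, and this holds if and only if multiplication by $p$ permutes $(a_1,a_2,a_3)$.*

**(b)** *It is supersingular if and only if, up to renumbering, one of the following holds:*

**(i)** *each $n_i$ divides a number of the form $p^l+1$;*

**(ii)** *$a_2=-p^ja_1$ for some $j\ge1$, and $n_3$ divides a number of the form $p^l+1$.*

*Proof:* No two of the $a_i$ have sum $0$, and $p$ fixes the elements of order $2$. Thus the last two conditions of (a) are equivalent. If they hold, then $d(\chi)$ is constant on orbits, so all slopes are $0$ or $1$. If they fail, then $a(X)>0$ by Theorem 1.3.1. This proves (a).

Let $L$ be the order of $p$ mod $e$ and let $w:=\sum_i\sum_{j=0}^{L-1}[p^ja_i]$. By (3), $X$ is supersingular if and only if $F_w=0$, i.e., if and only if $w$ is even. This means that negation preserves the multiset of the three orbits $\{p^ja_i\}_j$. Either it fixes all three, which is (i), or it interchanges two and fixes the third, which is (ii). $\square$

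**5.2. Cyclic types.** Let $M=\rho N$ with $N\ge2$. Let $V(\rho,N)$ be the set of $v\in(\mathbb Z/M\mathbb Z)^\times$ such that $\gcd(M,1+v)=\rho$. For such a $v$, the entries of the type $(1,v,-1-v)$ have orders $(M,M,N)$. By (2), its genus satisfies

$$2g=\rho(N-1).\tag{11}$$

Write $v=-1+\rho z$. The conditions on $z$ are that it is a unit mod $N$ and that $\rho z\not\equiv1$ modulo each prime $\ell\mid N$. Hence

$$|V(\rho,N)|=\prod_{\ell^b\|N,\ \ell\mid\rho}\ell^{b-1}(\ell-1)\prod_{\ell^b\|N,\ \ell\nmid\rho}\ell^{b-1}(\ell-2).\tag{12}$$

Thus $V(\rho,N)$ is non-empty if $N$ is odd. If it has exactly one element, then $N\in\{2,3,6\}$.

**5.2.1. Lemma.** *Let $g\ge5$ be prime. The types of genus $g$ with $g\mid|G|$ are, up to renumbering and isomorphism, the two given by the singletons $V(g,3)$ and $V(2g,2)$. In particular $m(g)=gm'$, where $g\nmid m'$ and $12\mid m'$.*

*Proof:* We work over $\mathbb C$. Let $P\subseteq G$ have order $g$. Let $\sigma$ be its number of fixed points and let $\gamma$ be the genus of $X/P$. We have

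$$2g-2=g(2\gamma-2)+\sigma(g-1).$$

Thus $\sigma\equiv2\pmod g$ and $\sigma(g-1)\le4g-2$. Therefore $\sigma=2$.

We can assume that $g$ divides $n_1$ and $n_2$. Taking $P\subseteq\langle a_1\rangle$ gives $d_1\le2$. Thus $\langle a_1\rangle$ contains the Sylow $g$-subgroup of $G$, and $P$ is the only subgroup of order $g$. So $2=\sigma$ is the sum of those $d_i$ for which $g\mid n_i$. This forces $d_1=d_2=1$ and $g\nmid n_3$.

The type therefore comes from some $V(\rho,N)$ with $g\mid\rho$. By (11), $(\rho,N)$ is $(g,3)$ or $(2g,2)$. Both sets are singletons by (12). $\square$

**5.3. Proof of 1.4.1.** We prove (a) in three steps. In the first two we assume that all three-point covers of genus $g$ over $k$ are ordinary.

**5.3.1. Step 1.** The type $(1,1,-2)$ has genus $g$ both mod $2g+1$ and mod $2g+2$. One of these two moduli is prime to $p$, and by Lemma 5.1 (a) we have $p\equiv1$ modulo it. Thus $p>2g+1$. A complex curve of genus $g\ge2$ has no automorphism of prime order greater than $2g+1$, so $p\nmid m(g)$. It follows that $p$ permutes every type of genus $g$ and that $p\equiv1\pmod{2g+1}$.

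Consider a type of genus $g$ on whose group $p$ acts non-trivially. Its entries are distinct, since a repeated entry would generate $G$ and be fixed by $p$. If $p$ permuted the entries cyclically, then each would generate $G$. Then (2) would give $|G|=2g+1$, and $p$ would act trivially.

Thus $p$ acts as a transposition. The type is $(1,p,-1-p)$ in a cyclic group of order $M=\rho N$, with $p\in V(\rho,N)$. As $M\ne2g+1$, we have $\rho>1$.

Each $v\in V(\rho,N)$ gives a type of genus $g$ whose only entries of order $M$ are $1$ and $v$. As $p$ permutes this type and $p\not\equiv1\pmod M$, we get $v=p$. So $V(\rho,N)$ is a singleton. We conclude that

$$N\in\{2,3,6\}\qquad\text{and}\qquad p\equiv-1\pmod\rho.\tag{13}$$

**5.3.2. Step 2.** Let $\rho'$ be a proper divisor of $g$. The number $N':=1+2g/\rho'$ is odd and at least $5$. Thus $V(\rho',N')$ provides a type of genus $g$. By (13), $p$ acts trivially on its group. Hence $p\equiv1\pmod{\rho'}$.

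Suppose that $p\not\equiv1\pmod{m(g)}$. By (11) and (13), we have $p\equiv-1\pmod\rho$ for an integer $\rho\in\{2g,\,g,\,2g/5\}$. Each proper divisor of $g$ that divides $\rho$ is therefore at most $2$. As $g\ge11$, this excludes $\rho=2g/5$ and shows that $g$ is prime. Thus $p\equiv-1\pmod g$.

Moreover $p$ can act non-trivially only on the two groups of Lemma 5.2.1. The element of $V(g,3)$ is $1$ mod $3$, and the element of $V(2g,2)$ is $1$ mod $4$. Therefore $p\equiv1\pmod{m'}$. This proves the "only if" part of (a).

**5.3.3. Step 3.** If $p\equiv1\pmod{m(g)}$, then $p$ fixes every type of genus $g$. Suppose instead that $g$ is prime, $p\equiv-1\pmod g$, and $p\equiv1\pmod{m'}$. Then $p$ acts trivially on the groups of order prime to $g$. As $12\mid m'$, the classes of $p$ mod $3g$ and mod $4g$ belong to $V(g,3)$ and $V(2g,2)$, and they have square $1$. So $p$ interchanges the first two entries of each of the two remaining types. By Lemma 5.1 (a), this proves the "if" part of (a).

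Part (b) follows from Lemma 5.1 (a), Corollary 1.3.2, and the inequality $|G|\ge2g+1$. We take $g_0\ge18$.

For $g$ prime, Dirichlet's theorem provides infinitely many primes $p$ in the second class described in (a). They are not $1$ mod $m(g)$, and all three-point covers of genus $g$ are ordinary in these characteristics. For composite $g\ge g_0$ and $p\not\equiv1\pmod{m(g)}$, part (a) provides a non-ordinary cover, and (b) applies to it. This proves (c). $\square$

**5.4. Proof of 1.4.2.** For $n$ prime to $p$ let $\epsilon(n)$ be the mean of $\bar\psi^2$ on $\frac1n\mathbb Z/\mathbb Z$. We first check that $\epsilon(n)\to0$ as $n\to\infty$.

For $J\ge1$ let $S_J(t):=\frac1J\sum_{j=0}^{J-1}\psi(p^jt)$. The mean of $S_J$ over the orbit of $t$ is $\bar\psi(t)$. Thus $\epsilon(n)$ is at most the mean of $S_J^2$ on $\frac1n\mathbb Z/\mathbb Z$. For fixed $J$, this Riemann sum converges to

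$$\int_0^1S_J(t)^2\,dt=\frac1{12J^2}\sum_{0\le i,j<J}p^{-|i-j|}\le\frac1{4J}.$$

As $J$ is arbitrary, $\epsilon(n)\to0$.

Consider a sequence of three-point covers with $g\to\infty$, numbered so that $n_1\ge n_2\ge n_3$. As $2g+1\le|G|\le n_2n_3$, both $n_1$ and $n_2$ tend to infinity. The value $\chi(a_i)$ is uniformly distributed on $\frac1{n_i}\mathbb Z/\mathbb Z$ as $\chi$ runs through $\Gamma$. The characters with $M_\chi\ne0$ form a proportion at least $1/42$ of $\Gamma$. Therefore the terms $i=1,2$ of (3) tend to $0$ in probability on this set of characters.

If $n_3\to\infty$, the same holds for the term $i=3$, and $\mu(X)$ tends to the Dirac measure at $\frac12$.

Suppose that $n_3=N$ is constant. The characters that kill $a_1$ or $a_2$ have proportion tending to $0$. So on the characters with $M_\chi\ne0$, the value $\chi(a_3)$ becomes uniformly distributed on the non-zero elements of $\frac1N\mathbb Z/\mathbb Z$. As $\frac12-\bar\psi(t)=s(-t)$ for $t\ne0$, we get $\mu(X)\to\mu_N$.

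Every sequence has a subsequence of one of these two kinds. The Fermat curves realize the first kind. The types $(1,\rho-1,-\rho)$ mod $\rho N$ realize the second, where $\rho$ runs through the multiples of $N$ that are prime to $p$. $\square$

**5.5. Proof of 1.4.3.** Let $p=3$. For a prime $\ell\ge5$ let $\beta(\ell)$ be the $2$-adic valuation of the order of $3$ mod $\ell$. If $\ell\mid3^l+1$, then $\beta(\ell)=1+v_2(l)$. If $\beta(\ell)=1$, then $-3$ is a square mod $\ell$, so $\ell\equiv1\pmod3$. If $\beta(\ell)\ge2$, then $\ell\equiv1\pmod4$.

**5.5.1. Two counting facts.** For $0\le j\le b$ and $b\ge1$, the primes with $2^b\|\ell-1$ and $\beta(\ell)\le j$ have density $2^j4^{-b}$. This follows from Chebotarev's theorem for $\mathbb Q(\zeta_{2^{b+1}},3^{1/2^b})$, as in Hasse's work [9]. Summing over $b$, we find that the four sets of primes defined by

$$\beta=0,\qquad\beta=1,\qquad\beta=2,\qquad\beta\ge3$$

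have densities $\frac13$, $\frac13$, $\frac16$, and $\frac16$.

Let $h\ge0$ be a multiplicative function with $h(\ell^b)\le(b+1)^3$. By [8, Thm. 01] we have

$$\sum_{n\le x}h(n)\ll\frac x{\log x}\exp\Big(\sum_{\ell\le x}\frac{h(\ell)}\ell\Big).\tag{14}$$

In particular, this sum is $O_\varepsilon\big(x/(\log x)^{1/3-\varepsilon}\big)$ if $h$ has mean value $\frac23$ on the primes.

Let now $X$ be a supersingular three-point cover of genus $g\le x$, with $g\equiv5\pmod6$. We treat the two cases of Lemma 5.1 (b) separately.

**5.5.2. Case (i).** Any two prime factors of $|G|$ divide a common $n_i$. Thus $\beta$ is constant and positive on the odd prime factors of $|G|$.

Suppose first that all these odd primes have $\beta=1$, so that they are $1$ mod $3$. Let $g_2$ be the genus of the quotient of $X$ by the odd part of $G$. Comparing (2) for the two curves gives $g\equiv g_2\pmod3$.

As $8\nmid3^l+1$, the inertia orders of the quotient divide $4$. By (2), $g_2=1$ for the orders $(4,4,2)$, $g_2=3$ for the orders $(4,4,4)$, and $g_2=0$ otherwise. (In the second case the group must be $(\mathbb Z/4\mathbb Z)^2$.) This contradicts $g\equiv2\pmod3$.

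Thus the odd prime factors of $|G|$ all have $\beta=2$, or all have $\beta\ge3$. The genus is determined by the tuple $(|G|;n_1,n_2,n_3)$, and $|G|\le84x$. If $\ell^b\|\,|G|$, the $\ell$-parts of the $n_i$ can be chosen in at most $(b+1)^3$ ways. If $b=1$, there are at most $4$ ways, as $\ell$ divides at least two of the $n_i$.

For each of the two sets of primes, the number of tuples is therefore bounded by a sum as in (14), with $h$ of mean value $4\cdot\frac16=\frac23$ on the primes.

**5.5.3. Case (ii).** The type is $(1,-3^j,3^j-1)$ in a cyclic group of order $M=\rho N$, where $\rho=\gcd(M,3^j-1)$ and $N\mid3^l+1$. We have $2g=\rho(N-1)$, and $N$ is prime to $(3^j-1)/\rho$.

If $N$ is odd, then $N\equiv1\pmod3$ or $N\equiv1\pmod4$, according as $l$ is odd or even. Both are impossible, because $N-1$ divides $2g$.

So $N$ is even. Then $\rho=2\rho'$ with $\rho'$ odd, and $(3^j-1)/\rho$ is odd. Therefore $3^j\equiv3\pmod4$, i.e., $j$ is odd. It follows that all prime factors of $\rho'$ have $\beta=0$. The odd prime factors of $N$ all have $\beta=1$, or all have $\beta\ge2$.

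Thus the integer $\rho'N\le2x$ determines $\rho'$ and $N$, and so it determines $g=\rho'(N-1)$. Its odd prime factors all lie in one of two sets of primes, each of density $\frac23$. The bound (14) applies once more. This ends the proof of Theorem 1.4.3. $\square$

**5.5.4. Remark.** Theorem 1.4.3 concerns only three-point covers. It does not exclude other supersingular curves of these genera, such as the ones obtained from families of covers with more branch points (see [13]).
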